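# Veldkamp Buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veldkamp buildings are the analogues over rings of thick spherical buildings: within each panel, being distinct is replaced by an abstract relation of being distant. We prove that Tits' extension theorem holds for irreducible Veldkamp buildings of rank at least 3, and that all such buildings are Moufang. We deduce that they are precisely the flag spaces of stable root graded groups, as expected by Wiedemann, and that each is determined by the commutator relations of its root groups. In types $A$, $D$ and $E$ they are classified by rings of stable range one. The proofs of the extension theorem and of the Moufang property are uniform in the type and need no hypothesis beyond the definition.

## Preface

### Motivation and Examples

Let $G$ be a Chevalley group over a commutative ring $R$, with Borel subgroup $B$. If $R$ is a field, then $G/B$ is a building. In general, a panel of $G/B$ is a projective line over $R$, and two distinct points of it need not span $R^2$. Points which do are called *distant*.

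A ring $R$ has *stable range one* if $Rp+Rq=R$ implies that $p+yq$ is a unit for some $y\in R$. All semilocal rings are examples. Over such a ring, any two points of the projective line are distant from a common third point. Veldkamp [Vel81] built his theory of ring planes on this condition, and Mühlherr and Weiss [MW21] made it the basis of their *Veldkamp polygons*.

### Goals

Wiedemann [Wie24] coordinatises root graded groups of rank at least 3. In his preface he expects that every Veldkamp building of rank at least 3 has an associated stable root graded group, and he names this as a strong motivation for his work. His theorems start from a group, so what is missing is the passage from the geometry to the group. Over fields, this passage is Tits' extension theorem [Tit74, 4.1.2, 4.16]. Our goal is to carry it out over rings.

No definition of Veldkamp buildings is spelled out in [Wie24], and we know of none in print. We use the gallery axioms for buildings, with "distinct" replaced by "distant" (Definition 1.2). This gives the Veldkamp polygons in rank 2, and it gives the thick buildings when the two relations coincide.

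### Main Results

Let $\Phi$ be a finite reduced irreducible root system of rank at least 3. It need not be crystallographic, so $B_n$ and $C_n$ count as one type, and $H_3$, $H_4$ are included. All isomorphisms preserve types.

**Theorem A (Extension theorem).** *Let $c$ and $c'$ be chambers of Veldkamp buildings $\Delta$ and $\Delta'$ of type $\Phi$. Suppose that each residue of rank 2 containing $c$ is mapped isomorphically onto the residue of the same type containing $c'$. Suppose further that these maps send $c$ to $c'$ and agree on the panels containing $c$. Then they have a common extension to an isomorphism $\Delta\to\Delta'$.*

**Theorem B (Moufang property).** *In a Veldkamp building of type $\Phi$, the root group of a half-apartment acts sharply transitively on the apartments containing that half-apartment.*

Stable root graded groups $G$, their flag spaces $\Delta(G)$ and their commutator data are defined in 4.2, 5.2 and 5.4.

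**Theorem C (Classification).**

1. *The root groups of a Veldkamp building $\Delta$ of type $\Phi$ generate a stable $\Phi$-graded group $G$, and $\Delta\cong\Delta(G)$.*
2. *For every stable $\Phi$-graded group $G$, the flag space $\Delta(G)$ is a Veldkamp building of type $\Phi$.*
3. *We have $\Delta(G)\cong\Delta(G')$ if and only if $G$ and $G'$ have isomorphic commutator data.*

The known coordinatisation theorems therefore become theorems about geometries.

**Corollary D.**

1. *Up to isomorphism, the Veldkamp buildings of type $A_n$ $(n\ge3)$ correspond bijectively to the non-zero associative unital rings of stable range one. Those of type $D_n$ $(n\geq 4)$, $E_6$, $E_7$ or $E_8$ correspond bijectively to the commutative rings among these.*
2. *The Veldkamp buildings of types $H_3$ and $H_4$ are exactly the flag spaces of the folded elementary Chevalley groups of types $D_6$ and $E_8$ over non-zero commutative rings of stable range one.*
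3. *A Veldkamp building of type $B_n$ $(n\geq 3)$ is determined by an alternative ring with a pseudo-involution and an odd form parameter, in the sense of [Vor24]. The ring is associative if $n\geq4$. A Veldkamp building of type $F_4$ is determined by an $(F_4,F_4)$-ring in the sense of [Vor24].*

In types $B_n$ and $F_4$, the coordinates which occur are exactly those of stable groups. We do not translate this into an explicit condition on the coordinates.

### Known Results

For thick buildings, Theorems A and B are due to Tits [Tit74, Tit77]. We do not use his results, so our arguments give another proof of them in the irreducible case. Busch [Bus26] has recently constructed the root elations of thick polar spaces directly.

Over rings, Faulkner [Fau83] coordinatised Moufang–Veldkamp planes. Mühlherr and Weiss [MW19] showed that Veldkamp polygons which are *assumed* to be Moufang are equivalent to stable root graded groups of rank 2. In higher rank, Veldkamp [Vel87] characterised projective spaces over rings of stable range one by axioms on points and hyperplanes. Type $A_n$ in Corollary D is the counterpart of his theorem for chamber systems. We know of no earlier extension theorem or Moufang theorem for ring geometries of the other types.

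On the side of groups, coordinatisation is due to Shi [Shi93], Wiedemann [Wie24], Voronetsky [Vor24] and Berg–Wiedemann [BW25]. Existence theorems are proved in [Vor24, DMW26].

### A Uniform Approach

Arguments by induction on the Weyl distance are not available, because in a Veldkamp building most pairs of chambers may have no Weyl distance. We work with parametrised apartments instead, which we call *frames*.

Whenever two frames share a half-apartment, we construct a canonical isomorphism between the rank 2 geometries through them. This is where rank at least 3 is needed. These isomorphisms allow us to transport local data along paths of frames, and the transport operators satisfy commutator relations. A Gauss decomposition then shows that the transport does not depend on the path.

The idea of transporting local isometries comes from the theory of twin buildings [Tit92, MR95]. Lemma 2.4 is a geometric form of [TW02, (6.4)]. Lemma 3.4 is Tavgen's rank reduction argument [Tav90], in the form used in [SSV12].

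### Organisation of the Paper

Section 1 develops the elementary theory, and Section 2 constructs the transport. Section 3 proves that every local isomorphism extends. Theorems A and B are deduced in Section 4, and the classification is carried out in Section 5.

## 1 Veldkamp Buildings

In this section we introduce frames and the geometries of smaller rank through a frame.

**Notation for this section.** We denote by $\Phi$ any finite reduced root system, spanning a Euclidean space $E$. We fix a positive system $\Pi$ with simple roots $(\alpha_s)_{s\in S}$. The Weyl group is $W$, with length function $\ell$ and longest element $w_0$. For $J\subseteq S$, the symbols $W_J$, $\Phi_J$ and $w_J$ have their usual meaning.

**1.1 Reminder.** For $\alpha\in\Phi$ put $C_\alpha=\{w\in W\mid \alpha\in w\Pi\}$. The convex subsets of $W$ are the intersections of such sets. For $A\subseteq W$ put $\Sigma(A)=\{\alpha\mid A\subseteq C_\alpha\}$. For non-proportional roots $\alpha,\beta$, let $]\alpha,\beta[$ be the set of roots in $\mathbb R_{>0}\alpha+\mathbb R_{>0}\beta$. Then $\Sigma(C_\alpha\cap C_\beta)=\{\alpha,\beta\}\,\cup\,]\alpha,\beta[$.

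A subsystem $\Psi$ is *parabolic* if it is the intersection of $\Phi$ with a subspace. A *plane* is a parabolic subsystem of rank 2. A plane with $2m$ roots is irreducible if and only if $m\ge3$. In that case, each pair $\pm\beta$ of its roots is avoided by some base of the plane.

A *$\Psi$-coset* is a coset $wW_J$ with $w\Phi_J=\Psi$. For $\Psi=\{\pm\alpha\}$ we speak of $\alpha$-cosets. The $\Psi$-cosets correspond to the facets which are open in $\Psi^\perp$. This has the following consequences.

- (a) A $\Psi$-coset meets both $C_\gamma$ and $C_{-\gamma}$ if $\gamma\in\Psi$, and lies in one of them otherwise. It contains a $\Psi'$-coset for each parabolic $\Psi'\subseteq\Psi$.
- (b) If the image of $\Theta\subseteq\Phi$ in $E/\langle\Psi\rangle$ lies in an open half-space, then some $\Psi$-coset lies in $C_\gamma$ for all $\gamma\in\Theta$.

**1.2 Definition (Veldkamp building).** Let $\Delta$ be a non-empty set of *chambers*. Suppose that for each $s\in S$ we are given a partition of $\Delta$ into *$s$-panels*, and a symmetric irreflexive relation on each $s$-panel, called being *$s$-distant*. A *straight gallery of type* $(s_1,\dots,s_k)$ is a sequence $c_0,\dots,c_k$ in which $c_{i-1}$ is $s_i$-distant from $c_i$ for all $i$. We call $\Delta$ a *Veldkamp building of type $\Phi$* if the following hold.

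- **(V1)** Any two chambers of an $s$-panel, equal or not, are $s$-distant from a common chamber. Any two chambers of $\Delta$ are joined by a straight gallery.
- **(V2)** If $f$ and $g$ are reduced words for the same element of $W$, then chambers joined by a straight gallery of type $f$ are also joined by one of type $g$.
- **(V3)** If two straight galleries from $c$ to $d$ have reduced types $f$ and $g$, then $f$ and $g$ represent the same element of $W$. If $f=g$, the galleries coincide.

We write $\delta(c,d)=w$ if there is a straight gallery from $c$ to $d$ whose type is a reduced word for $w$. This is a partially defined function. Chambers with $\delta(c,d)=w_0$ are *opposite*. A *$J$-residue* is a class of the equivalence relation generated by the $s$-panels for $s\in J$. It is a Veldkamp building of type $\Phi_J$.

**1.3 Note.** In rank 2, regard the panels as vertices and the chambers as edges of a bipartite graph, and put $m=\ell(w_0)$. Then (V1) says that the graph is connected and 2-plump. Axiom (V2) says that each straight path of length $m+1$ lies in a straight circuit of length $2m$. After prolonging paths at both ends, (V3) says that a straight path of length $k<m$ is the only straight path of length at most $k$ between its ends. These are the axioms of a Veldkamp $m$-gon [MW21, 2.8]. We will not use this comparison.

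From now on, $\Delta$ is a Veldkamp building of type $\Phi$.

**1.4 Definition (Frames and paths).** A *frame* is a map $x\colon W\to\Delta$ such that $x(w)$ is $s$-distant from $x(ws)$ for all $w$ and $s$. Its image is an *apartment*, and $x(C_\alpha)$ is a *half-apartment*. The group $W$ acts on frames by $(xw)(v)=x(wv)$.

We write $x\sim_\alpha y$ if $x$ and $y$ agree on $C_\alpha$, and call the passage from $x$ to $y$ a *move with root $\alpha$*. A *path* is a sequence of moves. Observe that $x\sim_{w\alpha}y$ if and only if $xw\sim_\alpha yw$.

**1.5 Lemma.**

1. *If $\delta(c,d)=uv$ and $\ell(uv)=\ell(u)+\ell(v)$, there is a unique chamber $e$ with $\delta(c,e)=u$ and $\delta(e,d)=v$.*
2. *For opposite chambers $c,d$ there is a unique frame with $x(1)=c$ and $x(w_0)=d$. Every straight gallery of reduced type lies in a frame.*
3. *Any two chambers have a common opposite.*

*Proof.* Part 1 follows from (V2) and (V3).

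Every frame satisfies $\delta(x(u),x(v))=u^{-1}v$. So in part 2, $x(w)$ must be the chamber given by part 1 for the factorisation $w_0=w\cdot w^{-1}w_0$. If $\ell(ws)>\ell(w)$, the uniqueness in part 1 shows that $x(w)$ is $s$-distant from $x(ws)$. Hence $x$ is a frame. By (V1), a straight gallery of reduced type can be prolonged to one joining opposite chambers.

For part 3, every chamber has an opposite, and $\Delta$ is connected. It is thus enough to assume that $e$ is opposite $c$ and $c'$, and to find a common opposite of $c$ and a chamber $c''$ that is $s$-distant from $c'$. Put $t=w_0sw_0$, and let $Q$ be the $t$-panel of $e$. If $x$ is the frame with $x(1)=c'$ and $x(w_0)=e$, then $x(sw_0)$ lies in $Q$ and is opposite $c''$.

So for both $b=c$ and $b=c''$, the panel $Q$ contains a chamber opposite $b$. By part 1 it contains a chamber $q_b$ with $\delta(b,q_b)=w_0t$. Any chamber that is $t$-distant from both $q_c$ and $q_{c''}$ is opposite $c$ and $c''$. ∎

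**1.6 Lemma.** *Let $x$ and $y$ be frames.*

1. *If $\alpha=w\alpha_s$, then $z\mapsto z(ws)$ is a bijection from $\{z\mid z\sim_\alpha x\}$ onto the set of chambers $s$-distant from $x(w)$.*
2. *The set $A$ on which $x$ and $y$ agree is convex. If $A\neq\emptyset$, then $x$ and $y$ are joined by a path with roots in $\Sigma(A)$.*
3. *Any two frames are joined by a path.*

*Proof.* Convexity follows from 1.5(1). For part 1 we may assume $w=1$. The set $C_{\alpha_s}$ is the convex hull of $1$ and $sw_0$. A chamber $e$ that is $s$-distant from $x(1)$ is opposite $x(sw_0)$. Hence there is a unique frame $z$ with $z(s)=e$ and $z(sw_0)=x(sw_0)$. By 1.5(1) we have $z(1)=x(1)$, so $z\sim_{\alpha_s}x$.

If $\emptyset\ne A\ne W$, choose $w\in A$ and $s\in S$ with $ws\notin A$. Then $w\alpha_s\in\Sigma(A)$ by convexity. By part 1, a move with this root takes $x$ to a frame which agrees with $y$ on $A\cup\{ws\}$. Part 2 follows by induction.

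For part 3, let $e$ be opposite $x(1)$ and $y(1)$. Consider $x$, the frames defined by $(x(1),e)$ and $(y(1),e)$, and $y$. Consecutive frames in this list agree somewhere, so part 2 applies. ∎

For a parabolic subsystem $\Psi$, let $X_\Psi(x)$ be the set of frames joined to $x$ by a path with roots in $\Psi$. The set $X_\alpha(x)=X_{\{\pm\alpha\}}(x)$ is called the *$\alpha$-line through $x$*.

**1.7 Proposition.** *Let $K=wW_J$ be a $\Psi$-coset, and let $R$ be the $J$-residue containing $x(K)$.*

1. *The set $X_\Psi(x)$ is invariant under the Weyl group $W_\Psi$ of $\Psi$. Restriction to $K$ identifies it with the set of frames of $R$, compatibly with the action of $W_\Psi$ and the relations $\sim_\alpha$ for $\alpha\in\Psi$.*
2. *Given a base of $\Psi$, any two frames in $X_\Psi(x)$ are joined by a path whose roots lie, up to sign, in this base.*

*Proof.* We may assume $w=1$. Put $J'=w_0Jw_0$, and let $Q$ be the $J'$-residue of $x(w_0)$. Let $Y$ be the set of frames $y$ with $y(1)\in R$ and $y(w_0)\in Q$. Such a frame maps $W_J$ into $R$ and $W_Jw_0$ into $Q$. Thus $Y$ is $W_J$-invariant, and by 1.1(a) it is closed under moves with roots in $\Psi$.

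We claim that restriction to $W_J$ is injective on $Y$. Suppose that $y,y'\in Y$ agree on $W_J$. By 1.5(3), some $d\in Q$ is opposite both $y(w_0)$ and $y'(w_0)$ within $Q$. Both chambers have distance $w_Jw_0=w_0w_{J'}$ from $y(w_J)$, and $d$ has distance $w_{J'}$ from both. So they are equal by 1.5(1), and $y=y'$ by 1.5(2).

By 1.6(1), restriction maps the $\sim_\alpha$-class of $y\in Y$ bijectively onto the $\sim_\alpha$-class of its image, for every $\alpha\in\Psi$. Applying 1.6(3) to $R$, we see that restriction is surjective and that $Y=X_\Psi(x)$. This proves part 1.

For part 2 we may pass to $R$ and assume that $\Psi=\Phi$ with its standard base. By part 1, the frames $z$ and $zs$ lie on a common $\alpha_s$-line. So $z$ and $zv$ are joined by a path of the required kind for all $v\in W$. Since $z\sim_{v\alpha_s}z'$ means $zv\sim_{\alpha_s}z'v$, the claim follows from 1.6(3). ∎

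In particular, a line is identified with the set of ordered pairs of distant chambers in a panel. Moves with root $\alpha$ change one entry of the pair, and moves with root $-\alpha$ change the other. If $e$ is distant from $a$ and $a'$, we can pass from $(a,b)$ through $(a,e)$ and $(a',e)$ to $(a',b')$. Hence:

$$\text{any two frames on an $\alpha$-line are joined by a path with roots }\alpha,-\alpha,\alpha. \tag{$*$}$$

Let $x'$ be a frame of a second Veldkamp building of type $\Phi$. An *isomorphism* $X_\Psi(x)\to X_\Psi(x')$ is a $W_\Psi$-equivariant bijection which preserves $\sim_\alpha$ in both directions for all $\alpha\in\Psi$. By equivariance, it suffices to check this for the roots in a base.

**1.8 Lemma.** *Under the identification in 1.7, these isomorphisms are exactly the maps induced by isomorphisms of residues.*

*Proof.* We may assume $\Psi=\Phi$. Let $\varphi$ be an isomorphism of frame sets. By 1.6(2), we have $y(1)=z(1)$ if and only if $y$ and $z$ are joined by a path with positive roots. Hence $y(1)\mapsto\varphi(y)(1)$ is a well-defined bijection on chambers. By equivariance it maps $y(w)$ to $\varphi(y)(w)$. The $s$-distant pairs are the pairs $(y(1),y(s))$, and they determine the $s$-panels. The converse is clear. ∎

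**1.9 Lemma (Perspectivities).** *Suppose that $x$ and $y$ agree on some $\Psi$-coset. There is a unique isomorphism $p^\Psi_{x,y}\colon X_\Psi(x)\to X_\Psi(y)$ such that $z$ and $p^\Psi_{x,y}(z)$ agree on every $\Psi$-coset on which $x$ and $y$ agree. It maps $x$ to $y$ and has the following properties.*

1. *It restricts to $p^{\Psi'}_{x,y}$ on $X_{\Psi'}(x)$ for every parabolic $\Psi'\subseteq\Psi$.*
2. *If $x,y,z$ agree on a common $\Psi$-coset, then $p^\Psi_{y,z}\circ p^\Psi_{x,y}=p^\Psi_{x,z}$.*

*Proof.* Suppose that $x$ and $y$ agree on the $\Psi$-cosets $K$ and $K'$. By 1.7 there is a unique isomorphism $p$ such that $z$ and $p(z)$ always agree on $K$. We show, by induction along paths from $x$, that they also agree on $K'$.

Assume this for $z$, and let $z_1\sim_\alpha z$ with $\alpha\in\Psi$. Then $z_1$ and $p(z_1)$ agree on $K$ and on the non-empty set $K'\cap C_\alpha$. If $C_\gamma$ contains both sets, then $\gamma\notin\Psi$, and so $K'\subseteq C_\gamma$ by 1.1(a). By convexity, $z_1$ and $p(z_1)$ agree on $K'$. Properties 1 and 2 follow from the definition and 1.1(a). ∎

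By 1.1(b), the map $p^\Psi_{x,y}$ is defined whenever $x\sim_\beta y$ and $\beta\notin\Psi$. For $\Psi=\{\pm\alpha\}$ we write $p^\alpha_{x,y}$.

**1.10 Lemma (Rigidity).** *Let $\theta\colon X_\Psi(x)\to X_\Psi(x')$ be an isomorphism.*

1. *Let $\alpha,\beta\in\Psi$ be non-proportional, and let $z\sim_\beta z'$ in $X_\Psi(x)$. Then $\theta\circ p^\alpha_{z,z'}=p^\alpha_{\theta z,\theta z'}\circ\theta$ on $X_\alpha(z)$.*
2. *The map $\theta$ is determined by its restrictions to the lines $X_\alpha(x)$, where $\alpha$ runs through any base of $\Psi$.*

*Proof.* Fix a $\Psi$-coset $K$. The perspectivities in part 1 can be computed on an $\alpha$-coset contained in $K\cap C_\beta$. So part 1 follows from 1.8.

For part 2, suppose that $\theta$ is known on $X_\alpha(z)$ for all $\alpha$ in the base. Let $z'\sim_{\pm\beta}z$ with $\beta$ in the base. Then $\theta$ is known on $X_\beta(z')=X_\beta(z)$, and by part 1 it is known on $X_\alpha(z')$ for the other roots $\alpha$ of the base. Now apply 1.7(2). ∎

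## 2 Local Isomorphisms and Their Transport

In this section we associate a local isomorphism to every move. Perspectivities already provide it on all lines but one. The point is to fill in the remaining line consistently.

**Notation.** From now until the end of the paper, $\Phi$ is irreducible of rank at least 3.

**2.1 Lemma.** *Every root $\beta$ lies in at least two irreducible planes.*

*Proof.* Let $E'$ be the span of the roots that are not orthogonal to $\beta$. The reflection in a root $\gamma$ preserves $E'$: either $\gamma\in E'$, or the reflection fixes $\beta$. Hence $E'=E$. Each of these roots other than $\pm\beta$ spans an irreducible plane with $\beta$, and $\dim E\geq3$. ∎

**2.2 Definition.** Let $x$ and $x'$ be frames of Veldkamp buildings of type $\Phi$. A *local isomorphism* $\theta\colon x\to x'$ is a family of isomorphisms $\theta_\Psi\colon X_\Psi(x)\to X_\Psi(x')$, indexed by the planes $\Psi$, which send $x$ to $x'$ and satisfy the following condition. For each root $\alpha$, the restriction $\theta_\alpha$ of $\theta_\Psi$ to $X_\alpha(x)$ is the same for all planes $\Psi\ni\alpha$.

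Local isomorphisms can be composed and inverted. An isomorphism of buildings induces a local isomorphism at every frame.

**2.3 Lemma.** *Two local isomorphisms $x\to x'$ are equal if they agree*

1. *on the $\alpha$-lines for all $\alpha$ outside some plane $\Psi$, or*
2. *on the $\alpha_s$-lines for all $s\in S$.*

*Proof.* By 1.10(2) it suffices to prove agreement on all lines. In case 1, let $\beta\in\Psi$. Choose an irreducible plane $\Psi'\ne\Psi$ containing $\beta$, and a base of $\Psi'$ avoiding $\pm\beta$. This base lies outside $\Psi$. So the two maps agree on $X_{\Psi'}(x)$, and hence on $X_\beta(x)$.

In case 2, suppose that they agree on the lines of the roots $w\alpha_t$ for $t\in S$. Then they agree on the planes $w\Phi_{\{s,t\}}$, and so on the lines of the roots $ws\alpha_t$. Use induction on $\ell(w)$. ∎

**2.4 Lemma (Detours).** *Let $x\sim_\beta y$, and let $\Psi$ be an irreducible plane containing $\beta$. Then there are a positive system $\Theta\ni\beta$ of $\Psi$ and a path from $x$ to $y$ with roots in $\Theta\setminus\{\beta\}$.*

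*Proof.* By 1.7 we may work in a residue of rank 2, with $S=\{s,t\}$, $\Theta=\Pi$ and $\beta=s\alpha_t$. Put $c=x(1)=y(1)$ and $a=x(s)=y(s)$, and choose $b$ that is $s$-distant from both. Let $x_1\sim_{\alpha_s}x$ be the frame with $x_1(s)=b$.

The gallery $y(st),a,b,x_1(st)$ is straight of type $(t,s,t)$. This type is reduced because $\Psi$ is irreducible. So there is a frame $z$ with
$$z(t)=y(st),\qquad z(1)=a,\qquad z(s)=b,\qquad z(st)=x_1(st).$$
By 1.6(1), there are frames $x_2\sim_{-\alpha_s}z$ and $x_3\sim_{-\alpha_s}zs$ with $x_2(1)=x_3(1)=c$. They lie on the line $X_{\alpha_s}(z)$ and agree at $1$, so $x_2\sim_{\alpha_s}x_3$ by 1.7.

On the set $\{1,s,st\}$, the frame $x_2$ agrees with $x_1$, and $x_3$ agrees with $y$. We have $\Sigma(\{1,s,st\})=\Pi\setminus\{\alpha_s,\beta\}$. So 1.6(2) joins $x_1$ to $x_2$, and $x_3$ to $y$, by paths with positive roots other than $\beta$. ∎

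Let $x\sim_\beta y$, and let $\Psi$ be any plane containing $\beta$. An *elation of $\Psi$ from $x$ to $y$* is an automorphism of $X_\Psi(x)$ which restricts to $p^\alpha_{x,y}$ on $X_\alpha(x)$ for all $\alpha\in\Psi\setminus\{\pm\beta\}$.

In a residue of rank 2, this is an automorphism which maps $x$ to $y$ and fixes pointwise each panel meeting $x(C_\beta)$ in two chambers. If $\Psi$ is irreducible, there is at most one elation by 1.10(2). We then denote it by $e(x,y)$.

**2.5 Lemma.**

1. *Let $\Psi'\ne\Psi$ be an irreducible plane containing $\beta$. The composite of the perspectivities $p^\Psi$ along a detour from $x$ to $y$ in $\Psi'$ is an elation of $\Psi$. In particular, elations exist.*
2. *Let $\Psi$ be irreducible. The composite of the elations along a closed path with roots in a positive system of $\Psi$ is the identity.*

*Proof.* 1. The roots of the detour lie outside $\Psi$, so the composite is defined. Let $\alpha\in\Psi\setminus\{\pm\beta\}$. Then $\alpha\notin\Psi'$. By 1.1(b), all frames of the detour agree on a common $\alpha$-coset. By 1.9, the composite restricts to $p^\alpha_{x,y}$.

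2. We work in a residue of rank 2, with positive system $\Pi$. All frames $z$ of the path have the same chamber $c=z(1)$. Let $P$ be the $s$-panel of $c$. A move whose root is not $\alpha_s$ leaves $z(s)$ unchanged, and its elation fixes $P$ pointwise.

We claim that for a move $z\sim_{\alpha_s}z'$ with $z(1)=c$, the restriction $e(z,z')|_P$ depends only on $z(s)$ and $z'(s)$. Let $z_1\sim_{\alpha_s}z_1'$ be a second such move with the same values at $1$ and $s$. By 1.6(2), the frames $z$ and $z_1$ are joined by a path with roots in $\Pi\setminus\{\alpha_s\}$. The composite $k$ of its elations fixes $P$ pointwise and maps $z$ to $z_1$. By 1.6(1) it maps $z'$ to $z_1'$. By uniqueness, $k\,e(z,z')\,k^{-1}=e(z_1,z_1')$, and the claim follows.

Write $e(z,z')|_P=\varepsilon(z(s),z'(s))$. Choosing frames in a single $\sim_{\alpha_s}$-class, we obtain $\varepsilon(a',a'')\,\varepsilon(a,a')=\varepsilon(a,a'')$ and $\varepsilon(a,a)=1$. Hence the composite along a closed path fixes $P$ pointwise. The same holds for the other panel of $c$. Since the composite fixes the initial frame, it is the identity by 1.10(2). ∎

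**2.6 Proposition (Transport).** *For every move $x\sim_\beta y$ there is a unique local isomorphism $\tau_{x,y}\colon x\to y$ which equals $p^\alpha_{x,y}$ on $X_\alpha(x)$ for all $\alpha\ne\pm\beta$.*

*Proof.* Uniqueness holds by 2.3(1). For planes not containing $\beta$ we take $p^\Psi_{x,y}$. It remains to find elations of the planes containing $\beta$ which all have the same restriction to $X_\beta(x)$.

Fix an irreducible plane $\Psi'\ni\beta$ and a detour from $x$ to $y$ in $\Psi'$. Let $h$ be the composite of the maps $p^\beta$ along this detour. For $\Psi\neq\Psi'$, the elation constructed in 2.5(1) restricts to $h$.

For $\Psi'$ itself, close up the detour by the move from $y$ to $x$. By 2.5(2), the elation $e(x,y)$ is the composite of the elations along the detour. No move of the detour has root $\pm\beta$, so each of these elations acts on the $\beta$-line as $p^\beta$. Thus $e(x,y)$ restricts to $h$ as well. ∎

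**2.7 Proposition.**

1. *Let $\Theta$ be a positive system of a plane $\Psi$. The composite of the maps $\tau$ along a path with roots in $\Theta$ depends only on the ends of the path.*
2. *Let $\eta\colon z\to\tilde z$ be a local isomorphism, let $z\sim_\beta z'$, and put $\tilde z'=\eta_\beta(z')$. For every plane $\Psi\ni\beta$,*
$$\eta_\Psi\circ(\tau_{z,z'})_\Psi=(\tau_{\tilde z,\tilde z'})_\Psi\circ\eta_\Psi .$$

*Proof.* 1. Let $\alpha\notin\Psi$. By 1.1(b), all frames of the path agree on a common $\alpha$-coset. So on the $\alpha$-line, the composite is the perspectivity between the ends. Apply 2.3(1).

2. By 1.10(1), the two sides agree on $X_\alpha(z)$ for $\alpha\in\Psi\setminus\{\pm\beta\}$. If $\Psi$ is irreducible, they are therefore equal by 1.10(2). In particular, $\eta_\beta\circ(\tau_{z,z'})_\beta=(\tau_{\tilde z,\tilde z'})_\beta\circ\eta_\beta$. This identity does not involve $\Psi$. So for any plane $\Psi\ni\beta$, the two sides agree on all lines, and 1.10(2) applies again. ∎

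## 3 The Extension of Local Isomorphisms

We now regard transport as a group action, and prove that every local isomorphism is induced by a global one.

**Notation for this section.** We denote by $\Delta$ and $\Delta'$ disjoint Veldkamp buildings of type $\Phi$, and we fix a frame $x_0$ of $\Delta$. Let $\mathcal M$ be the set of local isomorphisms from $x_0$ to frames of $\Delta$ or $\Delta'$. The target of $\theta\in\mathcal M$ is denoted by $|\theta|$, and the identity of $x_0$ by $\mathbf 1$.

**3.1 Construction.** A *letter with root $\alpha$* is a frame $u\sim_\alpha x_0$. It acts on $\mathcal M$ from the right by
$$\theta\cdot u=\tau_{|\theta|,\,\theta_\alpha(u)}\circ\theta,\qquad\text{so that}\qquad|\theta\cdot u|=\theta_\alpha(u).$$
Thus a word in letters traces a path starting at $|\theta|$, and every path starting at $|\theta|$ is traced by some word.

The group $T$ of local isomorphisms $x_0\to x_0$ acts freely on $\mathcal M$ by $\theta\cdot a=\theta\circ a$. Its orbits are the sets of elements with a given target.

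**3.2 Lemma.**

1. *If $g$ is a word with roots in a plane $\Psi$, then $(\theta\cdot g)_\Psi=\theta_\Psi\circ(\mathbf 1\cdot g)_\Psi$ for all $\theta\in\mathcal M$. In particular, $|\theta\cdot g|=\theta_\Psi(|\mathbf 1\cdot g|)$.*
2. *Let $g,g'$ be words with roots in the same positive system of a plane. If $|\mathbf 1\cdot g|=|\mathbf 1\cdot g'|$, then $g$ and $g'$ act identically on $\mathcal M$.*
3. *The letters with root $\alpha$ form a group $V_\alpha$ of permutations of $\mathcal M$.*

*Proof.* We prove part 1 by induction. Suppose that it holds for $g$, and let $u$ be a letter with root in $\Psi$. The local isomorphism $\eta=(\theta\cdot g)\circ(\mathbf 1\cdot g)^{-1}$ satisfies $\eta_\Psi=\theta_\Psi$. Applying 2.7(2) to $\eta$ and the move from $|\mathbf 1\cdot g|$ to $|\mathbf 1\cdot gu|$ gives the assertion for $gu$.

In part 2, the two paths traced from $|\theta|$ have the same end by part 1, so 2.7(1) applies.

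By part 2, a product of two letters with root $\alpha$ acts like a single such letter. The letter $x_0$ acts trivially, and inverses exist because moves can be reversed. ∎

For $\Theta\subseteq\Phi$ we write $V_\Theta=\langle V_\gamma\mid\gamma\in\Theta\rangle$, and similarly for other families of groups.

**3.3 Lemma.**

1. *We have $[V_\alpha,V_\beta]\subseteq V_{]\alpha,\beta[}$ for non-proportional roots $\alpha,\beta$.*
2. *If $g$ lies in $V_\Pi$ or in $V_{-\Pi}$, and $|\theta\cdot g|=|\theta|$ for some $\theta\in\mathcal M$, then $g=1$.*
3. *The group $T$ normalises each $V_\alpha$, and $\langle V_\alpha,V_{-\alpha}\rangle\subseteq TV_\alpha V_{-\alpha}V_\alpha$.*

*Proof.* 1. Let $u\in V_\alpha$ and $v\in V_\beta$. Put $k=uvu^{-1}v^{-1}$, $x_1=|\mathbf 1\cdot u|$ and $x_2=|\mathbf 1\cdot uv|$. Then
$$|\mathbf 1\cdot uvu^{-1}|=(\tau_{x_1,x_2})_\alpha\bigl(|\mathbf 1\cdot uu^{-1}|\bigr)=p^\alpha_{x_1,x_2}(x_0).$$
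This frame agrees with $x_0$ on the $\alpha$-cosets contained in $C_\beta$, and hence so does $|\mathbf 1\cdot k|$. The latter also agrees with $x_0$ on $C_\alpha\cap C_\beta$. By 1.6(2) and 3.2(2), the element $k$ is a product of letters with roots in $]\alpha,\beta[\,\cup\,\{\beta\}$.

The same argument for $k^{-1}$ writes $k$ as a product of letters with roots in $\{\alpha\}\,\cup\,]\alpha,\beta[$. So by 1.1(b), the frame $|\mathbf 1\cdot k|$ also agrees with $x_0$ on a $\beta$-coset. Another application of 1.6(2) and 3.2(2) gives $k\in V_{]\alpha,\beta[}$.

2. By symmetry, assume $g\in V_\Pi$. Choose a reduced expression $w_0=s_1\cdots s_N$, and put $w_i=s_1\cdots s_i$ (with the empty product for $i=0$) and $\beta_i=w_{i-1}\alpha_{s_i}$. For $i<j$ we have $]\beta_i,\beta_j[\,\subseteq\{\beta_{i+1},\dots,\beta_{j-1}\}$. So part 1 gives $g=u_1\cdots u_N$ with $u_i\in V_{\beta_i}$.

Consider the closed path traced from $|\theta|$. Its moves after the $i$-th do not change the value at $w_i$. If the first $i-1$ moves are trivial, then so is the $i$-th, by 1.6(1). Hence all $u_i$ are trivial.

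3. For $a\in T$ and a letter $u$ with root $\alpha$, the definition gives $(\theta\cdot a)\cdot u=(\theta\cdot a_\alpha(u))\cdot a$. So $T$ normalises $V_\alpha$.

Let $g\in\langle V_\alpha,V_{-\alpha}\rangle$. By $(*)$ there is $g'\in V_\alpha V_{-\alpha}V_\alpha$ such that $a=\mathbf 1\cdot gg'$ lies in $T$. By 3.2(1), the local isomorphisms $\theta\cdot gg'$ and $\theta\circ a$ agree on all planes containing $\alpha$. They thus agree on all lines, and are equal. Hence $g=ag'^{-1}$. ∎

**3.4 Lemma (Gauss decomposition).** *Let $(U_\alpha)_{\alpha\in\Phi}$ be subgroups of a group with $[U_\alpha,U_\beta]\subseteq U_{]\alpha,\beta[}$ for all non-proportional $\alpha,\beta$. Let $H$ be a subgroup normalising each $U_\alpha$. Suppose that $L_s=\langle U_{\alpha_s},U_{-\alpha_s}\rangle$ lies in $HU_{\alpha_s}U_{-\alpha_s}U_{\alpha_s}$ for all $s\in S$. Then*
$$\langle H,\,L_s\mid s\in S\rangle\subseteq HU_\Pi U_{-\Pi}U_\Pi .$$

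*Proof.* The group $L_s$ normalises $R_s^\pm=U_{\pm(\Pi\setminus\{\alpha_s\})}$, and $U_{\pm\Pi}=U_{\pm\alpha_s}R_s^\pm$. Together with the hypothesis, this gives
$$HU_\Pi U_{-\Pi}U_\Pi=HL_sR_s^+R_s^-R_s^+ .$$
Hence this set is invariant under right multiplication by $L_s$ for every $s$. It is also invariant under $H$, and it contains $1$. ∎

**3.5 Theorem.** *Every local isomorphism $\theta\colon x_0\to x_0'$, where $x_0'$ is a frame of $\Delta'$, is induced by a unique isomorphism $\Delta\to\Delta'$.*

*Proof.* Uniqueness holds by 1.10(2). Let $\Gamma$ be the group generated by $T$ and the groups $V_{\pm\alpha_s}$ for $s\in S$. We claim:

> If $g\in\Gamma$ and $|\eta\cdot g|=|\eta|$ for some $\eta\in\mathcal M$, then $g\in T$.

By 3.3 and 3.4, we can write $g=tuvu'$ with $t\in T$, $u,u'\in V_\Pi$ and $v\in V_{-\Pi}$. Put $y=|\eta\cdot tu|$ and $z=|\eta\cdot tuv|$. Moves with positive roots preserve the value at $1$, so $y(1)=|\eta|(1)=z(1)$. Moves with negative roots preserve the value at $w_0$, so $y(w_0)=z(w_0)$. Hence $y=z$. Now 3.3(2) gives first $v=1$ and then $uu'=1$. This proves the claim.

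For $g,g'\in\Gamma$, each of the equalities $|\mathbf 1\cdot g|=|\mathbf 1\cdot g'|$ and $|\theta\cdot g|=|\theta\cdot g'|$ is therefore equivalent to $g^{-1}g'\in T$. By 1.7(2), the rule
$$\varphi(|\mathbf 1\cdot g|)=|\theta\cdot g|$$
defines a bijection from the frames of $\Delta$ to the frames of $\Delta'$.

Let $z=|\mathbf 1\cdot g|$, and apply 3.2(1) to words with roots $\pm\alpha_s$. We find that the restriction of $\varphi$ to $X_{\alpha_s}(z)$ is
$$(\theta\cdot g)_{\alpha_s}\circ(\mathbf 1\cdot g)_{\alpha_s}^{-1},$$
which is an isomorphism onto $X_{\alpha_s}(\varphi z)$. So $\varphi$ commutes with $s$ and preserves $\sim_{\alpha_s}$ in both directions, for every $s$. By 1.8, it is induced by an isomorphism $\Delta\to\Delta'$. Taking $g=1$, we see that $\varphi$ agrees with $\theta$ on the lines $X_{\alpha_s}(x_0)$. It therefore induces $\theta$ by 2.3(2). ∎

## 4 Root Groups

In this section we prove Theorems A and B.

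**Notation for this section.** We fix a Veldkamp building $\Delta$ of type $\Phi$ and a frame $x$. The *root group* $U_\alpha$ consists of the automorphisms of $\Delta$ which fix pointwise every panel that meets $x(C_\alpha)$ in two chambers. We put $G=\langle U_\alpha\mid\alpha\in\Phi\rangle$.

**4.1 Theorem (Theorem B).** *The group $U_\alpha$ acts sharply transitively on $\{y\mid y\sim_\alpha x\}$.*

*Proof.* Let $g\in U_\alpha$. Then $gx\sim_\alpha x$. For $\gamma\ne\pm\alpha$, there is a $\gamma$-coset $K\subseteq C_\alpha$, and $g$ fixes the panel containing $x(K)$ pointwise. So $g$ acts on $X_\gamma(x)$ as $p^\gamma_{x,gx}$. Thus $g$ induces $\tau_{x,gx}$, and it is determined by $gx$.

Conversely, let $y\sim_\alpha x$. By 3.5, applied to a copy of $\Delta$, the local isomorphism $\tau_{x,y}$ extends to an automorphism. This automorphism acts by perspectivities on the $\gamma$-lines for $\gamma\neq\pm\alpha$. So it fixes all distant pairs in each of the relevant panels, and it lies in $U_\alpha$. ∎

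The first part of the following definition is [Wie24, 2.5.2].

**4.2 Definition.** A *$\Phi$-graded group* is a group generated by non-trivial subgroups $(U_\alpha)_{\alpha\in\Phi}$ with the following properties.

- We have $[U_\alpha,U_\beta]\subseteq U_{]\alpha,\beta[}$ for non-proportional $\alpha,\beta$.
- For each $\alpha$ there is a *Weyl element*, that is, an element of $U_{-\alpha}U_\alpha U_{-\alpha}$ which conjugates $U_\beta$ to $U_{s_\alpha\beta}$ for all $\beta$. Here $s_\alpha$ is the reflection in $\alpha$.
- We have $U_\Theta\cap U_\alpha=1$ for every positive system $\Theta$ and every $\alpha\notin\Theta$.

We call it *stable* if there is a subgroup $H$ normalising every $U_\alpha$ such that

- **(S1)** $\langle U_\alpha,U_{-\alpha}\rangle\subseteq HU_\alpha U_{-\alpha}U_\alpha$ for all $\alpha$, and
- **(S2)** $HU_\Pi\cap U_{-\Pi}=1$.

We will use two facts about $\Phi$-graded groups from [Wie24, §§2.2, 2.4, 2.5].

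- Any Weyl elements $n_s$ for the simple roots satisfy the braid relations. Hence $n_w=n_{s_1}\cdots n_{s_k}$ is independent of the reduced expression $w=s_1\cdots s_k$.
- For such an expression put $\beta_i=s_1\cdots s_{i-1}\alpha_{s_i}$. The product map from $U_{\beta_1}\times\dots\times U_{\beta_k}$ to $U_{\Pi\setminus w\Pi}$ is bijective.

**4.3 Proposition.** *The group $G$ is a stable $\Phi$-graded group, and we may take for $H$ the stabiliser of $x$ in $G$. The subgroup generated by the $U_{\pm\alpha_s}$ is transitive on frames.*

*Proof.* Use the notation of Section 3 with $x_0=x$. Write $\bar g$ for the local isomorphism induced at $x$ by an automorphism $g$. By 3.5, every element of $\mathcal M$ with target in $\Delta$ has this form.

For a letter $u$, let $\hat u$ be the element of the root group with $\hat ux=u$. Automorphisms commute with transport, so $\bar g\cdot u=\overline{g\hat u}$. Hence the commutator relations in 3.3(1) hold for the groups $U_\alpha$. Moreover, 3.3(2) shows that only the identity in $U_\Pi$ or $U_{-\Pi}$ fixes $x$.

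The groups $U_\alpha$ are non-trivial by (V1) and 1.6(1). By $(*)$, some $n\in U_{-\alpha}U_\alpha U_{-\alpha}$ maps $x$ to $xs_\alpha$. It conjugates the root groups of $x$ to those of $xs_\alpha$, so it is a Weyl element. The group $H$ normalises the root groups, and (S1) also follows from $(*)$.

An element of $HU_\Pi\cap U_{-\Pi}$ fixes $x(1)$ and $x(w_0)$. It thus fixes $x$, and is trivial. This is (S2), and conjugation by Weyl elements yields the third axiom in 4.2. Transitivity follows from 1.7(2). ∎

**4.4 Proof of Theorem A.** For $|J|=2$, denote the given isomorphism between the $J$-residues of $c$ and $c'$ by $\varphi_J$. Choose the frame $x$ with $x(1)=c$. We construct a local isomorphism at $x$ in three steps.

*Step 1: there is a frame $x'$ of $\Delta'$ which agrees with $\varphi_J\circ x$ on $W_J$ for all $J$.* Start with any frame whose value at $1$ is $c'$. For each $s$, a move with root $\alpha_s$ corrects the value at $s$, without changing the values at $1$ and at the other elements of $S$.

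Now consider each $J=\{s,t\}$ in turn. By 1.6(2) and 1.7, the values on $W_J$ can be corrected by moves whose roots are positive, non-simple and in $\Phi_J$. Such moves do not affect $W_{J'}$ for any other pair $J'$.

Thus $\varphi_J$ induces an isomorphism $\theta_J\colon X_{\Phi_J}(x)\to X_{\Phi_J}(x')$ with $\theta_J(x)=x'$. For $s\in J$, its restriction $\theta_s$ to $X_{\alpha_s}(x)$ is independent of $J$.

*Step 2: Weyl elements.* For $u\in U_{\pm\alpha_s}$, let $u'$ be the element of the corresponding root group of $x'$ with $u'x'=\theta_s(ux)$. We claim that $\theta_J\circ u=u'\circ\theta_J$ whenever $s\in J$.

By 1.10(1), the two sides agree on all lines through $x$ except possibly the $\alpha_s$-line. So they are equal if $\Phi_J$ is irreducible. Since $s$ lies in some such $J$, they agree on the $\alpha_s$-line as well. Hence they are equal for all $J\ni s$.

Choose $n_s\in U_{-\alpha_s}U_{\alpha_s}U_{-\alpha_s}$ with $n_sx=xs$, and let $n'_s$ be the product of the corresponding elements $u'$. Then $\theta_J\circ n_s=n_s'\circ\theta_J$ and $n'_sx'=x's$. So both $n_s$ and $n'_s$ are Weyl elements. Define permutations of frames by
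$$m_w(z)=(n_wz)w^{-1},\qquad m'_w(z)=(n'_wz)w^{-1}.$$
The map $m_w$ fixes $x$ and carries $X_\Psi(x)$ onto $X_{w\Psi}(x)$. We have $m_{wv}=m_wm_v$ if $\ell(wv)=\ell(w)+\ell(v)$. The same holds for $m'_w$. Moreover, $\theta_J\circ m_v=m'_v\circ\theta_J$ for $v\in W_J$.

*Step 3: the local isomorphism.* Let $K=wW_J$ with $|J|\in\{1,2\}$ and with $w$ the shortest element of $K$. Define an isomorphism
$$\theta_K=m'_w\circ\theta_J\circ m_w^{-1}\colon X_{w\Phi_J}(x)\to X_{w\Phi_J}(x').$$
Suppose that $K'\subseteq K$ is a coset of rank 1. Its shortest element is $wv$ with $v\in W_J$. So by Step 2, the map $\theta_{K'}$ is a restriction of $\theta_K$.

The $\alpha$-cosets correspond to the facets which are open in the hyperplane $\alpha^\perp$. Hence any two of them are connected by a chain of $\alpha$-cosets in which consecutive members lie in a common coset of rank 2. It follows that $\theta_{K'}$ is the same for all $\alpha$-cosets $K'$.

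Now choose one $\Psi$-coset $K$ for each plane $\Psi$, taking $K=W_J$ for $\Psi=\Phi_J$. The maps $\theta_K$ form a local isomorphism $x\to x'$. By 3.5 it extends to an isomorphism $\Delta\to\Delta'$. This isomorphism induces $\theta_J$ on $X_{\Phi_J}(x)$, and so it extends $\varphi_J$. ∎

## 5 The Classification

In this section we construct a building from every stable root graded group, and prove Theorem C and Corollary D.

**Notation for this section.** We denote by $G$ a stable $\Phi$-graded group, by $H$ a subgroup as in 4.2, and by $n_s$ a Weyl element for $\alpha_s$. The groups $L_s$ and $R_s^\pm$ are as in 3.4.

**5.1 Lemma.** *If $g\in\langle U_\alpha,U_{-\alpha}\rangle$ normalises $U_\beta$ for all $\beta\neq\pm\alpha$, then $g\in H$.*

*Proof.* By (S1) we may assume $g=uvu'$ with $u,u'\in U_\alpha$ and $v\in U_{-\alpha}$. We show that $g=1$. Number the roots of an irreducible plane containing $\alpha$ cyclically as $\beta_1=\alpha,\beta_2,\dots,\beta_{2m}$, and write $U_i=U_{\beta_i}$.

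The elements $u,u'$ centralise $U_2$, so $v\in U_{m+1}$ normalises $U_2$. Hence $[v,U_2]\subseteq U_2\cap\langle U_3,\dots,U_m\rangle=1$. As $v$ also centralises $U_{m+2}$, it commutes with a Weyl element for $\beta_2$. The reflection in $\beta_2$ moves $\beta_{m+1}$, since $m\geq3$. So $v$ lies in two distinct root groups, and $v=1$.

Now $uu'\in U_1$ normalises $U_m$, and hence centralises it. It also centralises $U_{2m}$. The same argument gives $uu'=1$. ∎

The elements in 5.1, for all $\alpha$, generate a subgroup of $H$ which still satisfies (S1) and (S2). **From now on, $H$ denotes this subgroup.** It is normalised by all Weyl elements and contains their squares. Moreover, the coset $n_sH$ is independent of the choice of $n_s$.

**5.2 Definition.** Put $B=HU_\Pi$ and $P_s=L_sB$. Then $P_s$ is a group in which $R_s^+$ is normal. The *flag space* of $G$ is $\Delta(G)=G/B$. Its $s$-panels are the sets $gP_s/B$. Two chambers $gB$ and $g'B$ are $s$-distant if $g^{-1}g'\in Bn_sB$.

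**5.3 Proposition.** *The flag space $\Delta(G)$ is a Veldkamp building of type $\Phi$. The map $w\mapsto n_wB$ is a frame, and $U_\alpha$ maps isomorphically onto the $\alpha$-root group of this frame.*

*Proof.* The distant relation is symmetric because $n_s^2\in H$. It is irreflexive because $B$ normalises $U_\Pi$ and $n_s$ does not. We have $Bn_sB=U_{\alpha_s}n_sB$.

*Axiom (V1).* By (S1), each chamber of $P_s/B$ has the form $uvB$ with $u\in U_{\alpha_s}$ and $v\in U_{-\alpha_s}$. The chamber $un_sB$ is distant from both $B$ and $uvB$. The flag space is connected because the groups $L_s$ generate $G$.

*Axiom (V2) and uniqueness of galleries.* Let $w=s_1\cdots s_k$ be reduced. The straight galleries of this type starting at $B$ are given by
$$c_i=u_1n_{s_1}\cdots u_in_{s_i}B,\qquad u_i\in U_{\alpha_{s_i}} .$$
Moving the Weyl elements to the right, we obtain $c_k=un_wB$. Here $(u_1,\dots,u_k)\mapsto u$ is a bijection onto $U_{\Pi\setminus w\Pi}$. By (S2),
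$$U_{\Pi\setminus w\Pi}\cap n_wBn_w^{-1}=1 .$$
So $c_k$ determines the gallery. We also have $U_\Pi=U_{\Pi\setminus w\Pi}U_{\Pi\cap w\Pi}$. Hence the set of possible ends is $Bn_wB/B$, which depends only on $w$. The last two formulas also give $U_\Pi\cap U_{w\Pi}=U_{\Pi\cap w\Pi}$.

*Uniqueness of the distance.* Suppose that $Bn_wB=Bn_{w'}B$. Then $un_wB=n_{w'}B$ for some $u\in U_\Pi$. This element conjugates $U_{w\Pi}$ to $U_{w'\Pi}$, and therefore $U_{\Pi\cap w\Pi}$ to $U_{\Pi\cap w'\Pi}$.

The normal subgroup $R_s^+$ of $U_\Pi$ contains $U_{\Pi\cap w\Pi}$ if and only if $\ell(sw)<\ell(w)$. So $w$ and $w'$ have the same left descents. If $w=w_0$, this gives $w'=w_0$. Otherwise, choose $s$ with $\ell(sw)>\ell(w)$. Then
$$Bn_{sw}B=Bn_sBn_wB=Bn_sBn_{w'}B=Bn_{sw'}B,$$
and $w=w'$ follows by downward induction on $\ell(w)$. This proves (V3).

*Root groups.* The map $w\mapsto n_wB$ is a frame because $n_w^{-1}n_{ws}=n_s^{\pm1}$. If $w,ws\in C_\alpha$, then $n_w^{-1}U_\alpha n_w\subseteq R_s^+$, so $U_\alpha$ fixes the panel $n_wP_s/B$ pointwise. If $\alpha=w\alpha_s$, then $U_\alpha$ is sharply transitive on the chambers $s$-distant from $n_wB$. The last assertion now follows from 1.6(1) and 4.1. ∎

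**5.4 Definition.** Two $\Phi$-graded groups $G,G'$ have *isomorphic commutator data* if there are isomorphisms $U_\alpha\to U_\alpha'$ which extend to an isomorphism $U_\Theta\to U'_\Theta$ for every positive system $\Theta$ of every plane. Equivalently, these isomorphisms respect all commutator formulas.

**5.5 Proof of Theorem C.** Part 2 is 5.3.

*Part 1.* Let $G$ be the group from 4.3. It is stable and transitive on frames. By 3.4, each element of $G$ has the form $uvu'h$ with $u,u'\in U_\Pi$, $v\in U_{-\Pi}$ and $h\in H$. Such an element fixes $c=x(1)$ if and only if $v$ does, that is, if and only if $v=1$. So the stabiliser of $c$ is $B$. The $s$-distant pairs form the orbit of $(c,n_sc)$. Hence $\Delta\cong\Delta(G)$.

*Part 3.* By (S2), the groups $U_{w\Pi}$ act faithfully on $\Delta(G)$. By 5.3 we may therefore replace $G$ and $G'$ by their images in the automorphism groups of their flag spaces. They are then generated by the root groups of frames $x$ and $x'$.

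If the flag spaces are isomorphic, then by transitivity some isomorphism maps $x$ to $x'$. It induces an isomorphism of commutator data.

Conversely, suppose that an isomorphism of commutator data is given. Let $D_\alpha\le G\times G'$ be the graph of $U_\alpha\to U'_\alpha$. These groups satisfy the commutator relations. By unique factorisation, $D_\Theta$ is the graph of an isomorphism $U_\Theta\to U'_\Theta$ for every positive system $\Theta$ of $\Phi$ or of a plane.

Let $(k,k')\in\langle D_\alpha,D_{-\alpha}\rangle$. This element normalises $D_\Omega$ whenever $\Omega$ is the set of roots of a plane on one side of $\pm\alpha$. Hence:

> For $\beta,\gamma\in\Omega$, the element $k$ conjugates $U_\beta$ to $U_\gamma$ if and only if $k'$ conjugates $U'_\beta$ to $U'_\gamma$. $\qquad(\dagger)$

Suppose that $k$ fixes $x$. By $(\dagger)$ and 5.1, the element $k'$ fixes $x'$, and $(k,k')$ normalises $D_\beta$ for all $\beta\ne\pm\alpha$.

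It also normalises $D_{\pm\alpha}$. Indeed, by 2.4 there is a positive system $\Theta\ni\alpha$ of a plane with $U_\alpha\subseteq U_{\Theta\setminus\{\alpha\}}$. Then $D_\alpha\subseteq D_{\Theta\setminus\{\alpha\}}$. So the conjugate of $D_\alpha$ lies in $D_\Theta\cap(U_\alpha\times U'_\alpha)=D_\alpha$. The same argument applies to $-\alpha$.

Let $H_D$ be generated by all these pairs $(k,k')$ with $kx=x$. Condition (S1) for $G$ shows that $H_D$ satisfies the hypothesis of 3.4. Thus the group $D$ generated by $H_D$ and the $D_{\pm\alpha_s}$ lies in $D_\Pi D_{-\Pi}D_\Pi H_D$.

An element $uvu'h$ of $G$ fixes $x$ if and only if $v=1$ and $uu'=1$, and the same is true in $G'$. So for $(g,g')\in D$, we have $gx=x$ if and only if $g'x'=x'$. By 4.3, the rule $\varphi(gx)=g'x'$ defines a bijection between the sets of frames. It preserves $\sim_{\alpha_s}$ in both directions, because the class of $gx$ is $gU_{\alpha_s}x$.

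Finally, choose $(n,n')\in\langle D_{\alpha_s},D_{-\alpha_s}\rangle$ with $nx=xs$, and choose $n''\in\langle U'_{\alpha_s},U'_{-\alpha_s}\rangle$ with $n''x'=x's$. By $(\dagger)$ and 5.1, the element $n''^{-1}n'$ fixes $x'$. So $n'x'=x's$, and
$$\varphi((gx)s)=\varphi(gnx)=g'n'x'=\varphi(gx)s .$$
By 1.8, the flag spaces are isomorphic. ∎

**5.6 Proof of Corollary D.**

*Part 1.* Let $\Phi$ be simply laced. By [Wie24, §5.7], every $\Phi$-graded group is coordinatised by a non-zero associative unital ring $R$, which is commutative in types $D$ and $E$. This means that it has the commutator datum of the elementary group $E(\Phi,R)$. Here $E(\Phi,R)$ is $E_{n+1}(R)$ in type $A_n$, and the elementary Chevalley group otherwise.

Suppose that the group is stable. In a plane of type $A_2$, the group $\langle U_{12},U_{21}\rangle$ acts on $U_{13}U_{23}\cong R^2$ as $E_2(R)$, and its elements in $H$ act diagonally. By (S1), if $(p,q)$ is the first column of a matrix in $E_2(R)$, then $p+yq$ is a unit for some $y$.

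Now let $rp+tq=1$. Elementary row operations take $(p,tq)=(p,1-rp)$ to $(p,1)$ and then to $(1,0)$. Hence $p+ytq$ is a unit for some $y$. So $R$ has stable range one.

Conversely, let $R$ have stable range one. After one upper elementary row operation, the top left entry of any matrix in $E_2(R)$ is a unit, and the matrix has a triangular decomposition. So $E(\Phi,R)$ satisfies (S1), with $H$ the group of its elements in the standard torus (the diagonal matrices in type $A_n$). Condition (S2) holds because the two unipotent groups are upper and lower unitriangular.

It remains to see that the commutator datum determines $R$. An isomorphism of data gives additive bijections $f_1,f_2,f_3\colon R\to R'$ with $f_3(rr')=f_1(r)f_2(r')$. Then $f_1(1)$ and $f_2(1)$ are units, and $r\mapsto f_1(r)f_1(1)^{-1}$ is an isomorphism of rings. Now apply Theorem C.

*Part 2.* By [BW25], every graded group of type $H_3$ or $H_4$ is the folding of a graded group of type $D_6$ or $E_8$, respectively. Its commutator datum is thus that of the folding of an elementary Chevalley group over a commutative ring $R$. Each folded root group is the product of two root groups for orthogonal roots, and the planes of type $A_2$ are coordinatised by $R\times R$.

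If the group is stable, the argument in part 1 shows that $R\times R$, and hence $R$, has stable range one. Conversely, suppose that $R$ has stable range one. Each folded group of rank one is a product of two commuting images of $E_2(R)$, and the positive system lifts to one of $D_6$ or $E_8$. So the same subgroup $H$ as in part 1 satisfies (S1) and (S2). Apply Theorem C.

*Part 3.* By [Vor24, §§7, 8], the commutator datum of a graded group of type $B_n$ or $F_4$ is given by a structure of the stated kind. By Theorem C, this datum determines the building. ∎
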